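# Growth Law and Scaling Function of One-Dimensional Isolated Coarsening from Integrable Domain-Wall Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that well-separated domain walls of half-width $\lambda$ in a one-dimensional easy-axis ferromagnet obey the complex Volterra lattice. For this dynamics we prove that, at any magnetization, a pattern of domains longer than $l$ with random wall azimuths survives for a time $e^{2l/\lambda}$, up to a power of $l$. This is the square of the time scale behind the exponential-integral law proposed for spinor Bose gases. For dilute wall pairs we derive the merging rate and solve the resulting kinetic equation. The correlation length follows a Lambert-function law with a universal amplitude, and the scaling function is an integral of the Dickman function.

*Introduction—* After a quench into an ordered phase, correlations often take the form $C(r,t)=F(r/L(t))$. A universality class of coarsening is specified by the growth law $L(t)$ and the scaling function $F$. Both are known for several dissipative one-dimensional (1D) models, but much less is known for isolated systems.

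Fujimoto, Hamazaki, and Ueda [1] studied an isolated 1D spin-1 Bose gas. They found that two domain walls a distance $l$ apart move together at a speed proportional to $e^{-l/\lambda}$, and that domains grow when such pairs merge. They proposed the law

$$L(t)=\eta\lambda\,{\rm Ei}^{-1}[gt+{\rm const}]=\eta\lambda\,[\ln t+\ln\ln t+O(1)],\tag{1}$$

with fitted constants $\eta$ and $g$, and obtained $F$ numerically.

The argument for Eq. (1) takes the merging rate to be proportional to the collision rate and gives all pairs the same size. It also equates the total loss rate of walls to the rate for a single pair. With an extensive loss rate, it would give a plain logarithm. What law does the wall dynamics itself produce?

In this Letter, we go from one pair to arbitrarily many walls. We find that colliding pairs almost always pass through each other, so the merging time scales as $e^{2l/\lambda}$ rather than $e^{l/\lambda}$. We prove this as a lower bound at any magnetization, without a kinetic assumption. For well-separated pairs that collide independently, as assumed in Ref. [1], we then determine $L(t)$ and $F$.

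Several earlier results are related to ours. The Landau-Lifshitz (LL) equation is integrable [2,3], and its two-wall interaction is known [1,2,4]. Our reduction to the Volterra lattice [5] is analogous to the reduction of optical soliton trains to the complex Toda chain [6]. Blow-up at zeros of tau functions is familiar for Toda lattices [7]. Our limiting size distribution is that of the "paste-all" model [8–10], in which the smallest cluster is removed by rule and no physical time appears. We borrow the transformation that Gallay and Mielke introduced for such models [9]. The new results are the many-wall reduction, the survival bound, the merging rate, and the controlled solution in physical time.

*Model—* The spin dynamics of the gas is described by the LL equation [1]

$$\partial_t\boldsymbol S=\boldsymbol S\times(J'\partial_x^2\boldsymbol S+q'S_z\boldsymbol e_z).\tag{2}$$

We measure length in units of $\lambda=\sqrt{J'/q'}$ and time in units of $1/q'$.

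Wall $j$ has position $x_j$ and azimuth $\phi_j$. The domain to its right has spin $\sigma_j=(-1)^{j+1}$, length $l_j=x_{j+1}-x_j$, and twist $\theta_j=\phi_j-\phi_{j+1}$. To first order in the overlaps $e^{-l_j}$, the walls obey

$$\dot u_j=iu_j(u_{j+1}-u_{j-1}),\qquad u_j=4e^{-l_j+i\sigma_j\theta_j},\tag{3}$$

as derived in Sec. I of the Supplemental Materials. This is the Volterra lattice with complex variables. An isolated pair has a constant $u_1=c$. Its velocity is ${\rm Im}\,c$ and its precession frequency is ${\rm Re}\,c$, in agreement with Ref. [1].

Walls can disappear only after some $l_j$ has shrunk to a fixed distance $l_*\ge1$, of the order of a few wall widths. We call this event a *contact*. Our model uses Eq. (3) up to contact and ignores the waves emitted in a merger. The analytic theory of Ref. [1] also keeps only the first-order interaction and ignores these waves.

*Analytic result for the merging time—* The first result holds for any arrangement of the walls.

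**Theorem 1.** *Take any finite configuration of walls on a line or a ring, with shortest domain $l_0>l_*$. Rotate the azimuth of every second wall by a common, uniformly distributed angle, and evolve by Eq. (3). Then, for every $j$ and every $T\ge e^{l_0}$,*

$${\rm Prob}\,[\,l_j(t)\le l_*\text{ for some }0\le t\le T\,]\le C\,e^{l_*-2l_0}\,T\ln T,\tag{4}$$

*where $C$ is an absolute constant.*

The proof is in Sec. II. By conditioning, the theorem also covers independent uniform azimuths.

For $N_{\rm d}$ walls, the probability of any merger before $T$ is at most $N_{\rm d}$ times the bound (4), whatever happens at contact. Consider evenly spaced walls, which have zero magnetization, and take $T=e^{(2-\epsilon)l_0}$. The theory behind Eq. (1) predicts that the spacing has nearly doubled by this time. Theorem 1 shows that no wall has disappeared, with probability tending to one as $l_0\to\infty$, even if $N_{\rm d}$ grows as a power of $l_0$.

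The exponent 2 is sharp. In Sec. III we solve the collision of two pairs with constants $c_a$ and $c_b$. Put $U=4e^{-l_*}$. For $|c_a|,|c_b|\ll U$, the number of contacts, averaged over the relative azimuth, is

$$\frac{2}{\pi U}\,\frac{|c_a-c_b|^2}{|{\rm Im}(c_a-c_b)|}.\tag{5}$$

For typical twists this is exponentially small in the size of the smaller pair. Without a contact, both pairs emerge unchanged.

To leading order, the three-wall configurations that occur at contact do not depend on $c_a$ and $c_b$. A contact therefore ends in a merger with a size-independent probability $p_*$. This number is set by nonintegrable terms beyond Eq. (2), and we assume $p_*>0$. Multiplying Eq. (5) by $p_*$ and by the relative speed, and averaging over the twists, we obtain the merging kernel

$$K(l,l')=\kappa\,(e^{-2l}+e^{-2l'}),\qquad \kappa=\frac{8}{\pi}\,p_*e^{l_*}.\tag{6}$$

*Analytic result for the growth law—* Now let the pairs occupy a small fraction $\Phi$ of the line. Conservation of magnetization makes their sizes add in a merger. Assuming independent collisions, the density $n(l,t)$ of pairs obeys

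$$\partial_tn(l)=\frac12\int_0^lK(l',l-l')\,n(l')\,n(l-l')\,dl'-n(l)\int_0^\infty K(l,l')\,n(l')\,dl'.\tag{7}$$

Independence often fails in 1D. Here it is natural, because a pair passes about $e^{l-l_*}$ others before it merges.

Let $L(t)$ be the mean pair size, and let $p_0(x)$ be the initial probability density of $x=2l$. With $*$ denoting convolution, define

$$\nu_0=\sum_{k\ge1}\frac{p_0^{*k}}{k},\qquad G_0=\int_0^\infty e^{-x}p_0(x)\,dx .$$

**Theorem 2.** *Suppose that $G_0\le1/2$ and that $p_0$ is bounded by a decaying exponential. The solution of Eqs. (6) and (7) has the following properties.*

*(i) At all times, $L$ is given in terms of a parameter $s\ge0$ by*

$$\ln\frac{L}{L(0)}=\int_0^\infty\!\big(1-e^{-se^{-x}}\big)\nu_0(x)\,dx-\varepsilon(s),\qquad t=\frac1{\kappa\Phi}\int_0^sL\,ds'.\tag{8}$$

*Here $0\le\varepsilon(s)\le3\sqrt{G_0}$, and $\varepsilon(s)=O(s^{-1/2}\ln s)$ as $s\to\infty$.*

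*(ii) As $t\to\infty$, with $\lambda$ restored,*

$$L(t)=\frac{e^{\gamma_{\rm E}}}{2}\,\lambda\,W(t/t_1)+O\!\left(\frac{\lambda}{\ln t}\right),\qquad t_1=\frac1{2\kappa\Phi}.\tag{9}$$

*Here $\gamma_{\rm E}$ is Euler's constant, and the Lambert function is defined by $W(y)e^{W(y)}=y$.*

*(iii) The fraction of pairs longer than $yL(t)$ tends to $\rho(e^{\gamma_{\rm E}}y)$. The Dickman function $\rho$ equals $1$ on $[0,1]$ and satisfies $y\rho'(y)=-\rho(y-1)$ for $y>1$.*

The proof is in Sec. IV. For large initial pairs $G_0$ is exponentially small, so Eq. (8) describes the whole evolution accurately.

Part (iii) also gives the normalized connected correlation function of $S_z$. To leading order in $\Phi$, only points inside the same pair contribute, so $C(r,t)=\langle\max(l-r,0)\rangle/L$. Hence $C(yL,t)$ converges to

$$F(y)=1-\int_0^y\rho(e^{\gamma_{\rm E}}y')\,dy'.\tag{10}$$

Thus $L$ is the correlation length defined by the initial slope of $C$.

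*Discussion—* Equations (9) and (10) are universal within the model. The initial size distribution drops out, and $p_*$, $l_*$, and $\Phi$ enter only through $t_1$. The amplitude $e^{\gamma_{\rm E}}/2$ and the function $F$ contain no adjustable constant.

No choice of $\eta$ and $g$ makes Eq. (1) agree with Eq. (9). Since $W(y)=\ln y-\ln\ln y+o(1)$, matching the leading logarithms leaves a difference $e^{\gamma_{\rm E}}\lambda\ln\ln t$. This does not conflict with the quality of the two-parameter fits in Ref. [1], which cover a finite time window. The mechanism could be tested without long waiting times, by colliding two pairs and checking Eq. (5).

Our results have three limitations.

First, Theorem 2 concerns dilute pairs with independent collisions. At zero magnetization, the case simulated in Ref. [1], we have proved Theorem 1 but have not found the amplitude or the scaling function.

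Second, the theorems concern the wall model and not the underlying quantum gas. Corrections to Eq. (3) that break integrability could change pair sizes during near misses and so speed up merging. We have not controlled them.

Third, emitted waves may exchange magnetization with the pairs. Suppose that this adds $D\partial_l^2n$ to Eq. (7), with $n(0,t)=0$, which preserves $\Phi$. The function $\psi(l,t')={\rm erf}[l/\sqrt{4D(t-t')}]$ solves the backward diffusion equation and is subadditive in $l$. Hence $\int\psi n\,dl$ cannot increase with $t'$. Comparing $t'=t$ with $t'=0$, where $\psi\le l/\sqrt{\pi Dt}$, gives $L\ge\sqrt{\pi Dt}$. Logarithmic growth can then last only while $Dt\lesssim L^2$.

*Conclusion—* The leading interaction between domain walls in an isolated 1D easy-axis ferromagnet is integrable. It makes contacts exponentially rarer than collisions and doubles the exponent of the merging time. For dilute pairs, the exponential-integral law is replaced by Eq. (9), with the scaling function (10).

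## Supplemental Materials

We derive Eq. (3), prove Theorem 1, compute the merging kernel, and prove Theorem 2, in that order.

### I. Equations of motion for many domain walls

Equation (2) has the energy $E=\frac12\int(|\partial_x\boldsymbol S|^2+1-S_z^2)\,dx$. An isolated wall is

$$S_z=\sigma_j\tanh(x-x_j),\qquad S_x+iS_y=e^{i\phi_j}\,{\rm sech}(x-x_j).$$

Inside domain $j$, the transverse spin is a sum $a+b$ of two tails,

$$a=2e^{i\phi_j}e^{-(x-x_j)},\qquad b=2e^{i\phi_{j+1}}e^{x-x_{j+1}}.$$

Cut the line at the midpoints of the domains. Each wall is a critical point of $E$, so the terms linear in a neighbor's tail are boundary terms. At the cut in domain $j$ they sum to ${\rm Re}(b\,\partial_x\bar a-a\,\partial_x\bar b)=-2\,{\rm Re}(\bar ab)$. The quadratic terms restore the tail energies of the isolated walls. To first order in the overlaps,

$$E={\rm const}-8\sum_je^{-l_j}\cos\theta_j,\tag{S1}$$

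which agrees with the exact two-wall energy [4].

The azimuth and $S_z$ are canonically conjugate, and moving wall $j$ by $dx_j$ changes $\int S_z\,dx$ by $-2\sigma_jdx_j$. Hamilton's equations are therefore

$$\dot x_j=\frac{\sigma_j}2\frac{\partial E}{\partial\phi_j},\qquad \dot\phi_j=-\frac{\sigma_j}2\frac{\partial E}{\partial x_j}.$$

With $w_j=4e^{-l_j+i\theta_j}$, they read $\dot x_j+i\dot\phi_j=i\sigma_j(\bar w_j-\bar w_{j-1})$. Subtracting the equation for wall $j+1$ gives

$$\dot w_j/w_j=i\sigma_j(\bar w_{j+1}-\bar w_{j-1}).\tag{S2}$$

Since $u_j=w_j$ for odd $j$ and $u_j=\bar w_j$ for even $j$, this is Eq. (3). On a line, $u_0=u_{N_{\rm d}}=0$.

### II. Bound on the contact probability

Put $v=\max_j|u_j(0)|=4e^{-l_0}$. In this section $C$ denotes absolute constants, and $u_j(z)$ is the solution of

$$u_j'=u_j(u_{j+1}-u_{j-1})\tag{S3}$$

in complex time $z$, with the unrotated initial data.

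Rotating the odd walls by $\alpha$ multiplies every $u_j(0)$ by $e^{i\alpha}$. The corresponding solution of Eq. (3) is $e^{i\alpha}u_j(ie^{i\alpha}t)$. We must therefore bound the probability that a ray of length $T$ in a random direction meets the set $\{|u_j(z)|\ge U\}$.

#### A. Solution in complex time

Consider walls on a line. We use the standard factorization method for Toda-type lattices. Let $\mathcal L$ be the symmetric tridiagonal matrix with zero diagonal and $\mathcal L_{k,k+1}=\sqrt{u_k(0)}$. For small $z$, write

$$e^{z\mathcal L^2}=M_-M_+,$$

where $M_-$ is lower triangular with unit diagonal, and $M_+$ is upper triangular with diagonal entries $d_k(z)$. Define

$$\mathcal L(z)=M_-^{-1}\mathcal LM_-=M_+\mathcal LM_+^{-1}.$$

The two expressions show that $\mathcal L(z)$ is tridiagonal, and that

$$u_k(z):=\mathcal L(z)_{k,k+1}\,\mathcal L(z)_{k+1,k}=u_k(0)\,d_{k+1}/d_k .$$

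The diagonal of $\mathcal L(z)$ vanishes, because $M_\pm$ do not mix even and odd indices.

Differentiating the factorization gives $M_-^{-1}M_-'+M_+'M_+^{-1}=\mathcal L(z)^2$. Its diagonal part is $d_k'/d_k=u_{k-1}+u_k$. Hence the $u_k(z)$ solve Eq. (S3).

Let $B$ be the block of $\mathcal L^2$ on the indices with the parity of $j$. The product $\tau_j=d_jd_{j-2}d_{j-4}\cdots$ is a leading principal minor of $e^{zB}$, so it is entire. Moreover, $\tau_j'/\tau_j=\sum_{k\le j}u_k$. Set $E_j=\sum_{k\le j}u_k(0)$ and $f_j=e^{-zE_j}\tau_j$. Then $f_j(0)=1$, and

$$u_j(z)=u_j(0)+\frac{f_j'}{f_j}-\frac{f_{j-1}'}{f_{j-1}}.\tag{S4}$$

This continues the solution meromorphically to the whole plane. Only countably many rays contain a pole.

#### B. A growth bound independent of the number of walls

The matrix $B$ is tridiagonal. Its diagonal entries have modulus at most $2v$, and its off-diagonal entries have modulus at most $v$. Let $H$ be the free-fermion operator with one-particle matrix $B$, and let $|\Omega\rangle$ have the sites up to $j$ filled. Then

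$$f_j(z)=\langle\Omega|e^{z(H-E_j)}|\Omega\rangle,\qquad E_j=\langle\Omega|H|\Omega\rangle .$$

Consider a configuration with $q$ particles beyond site $j$, and hence $q$ holes. It has three properties:

- Reaching it from $\Omega$ takes at least $1+3+\dots+(2q-1)=q^2$ hops.
- It allows at most $4q+1$ hops.
- Its diagonal element of $H-E_j$ has modulus at most $4vq$.

Every configuration contributing to the $k$th moment therefore has $q\le\sqrt k$. The moduli of its matrix elements sum to at most $(8q+1)v\le9v\sqrt k$. Hence

$$|\langle\Omega|(H-E_j)^k|\Omega\rangle|\le(9v\sqrt k)^k .$$

We now use $k^k\le e^kk!$ and the Cauchy-Schwarz bound $\sum_ky^k/\sqrt{k!}\le\sqrt2\,e^{y^2}$. They give

$$|f_j(z)|\le\sqrt2\,\exp\!\big(81e\,v^2|z|^2\big).\tag{S5}$$

By Cauchy's estimate, there is an absolute constant $\delta>0$ such that $|f_j-1|\le1/2$ and $|f_j'/f_j|\le Cv$ for $|z|\le\delta/v$.

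For a ring, repeat the data periodically and truncate to longer and longer chains. By Eq. (S5) and Montel's theorem, all the $f_j$ converge along a subsequence to entire functions obeying the same bound. Equation (S4) then gives a solution that is bounded uniformly in $j$ near $z=0$. Such a solution is unique, so it is the periodic one. Thus Eqs. (S4) and (S5) also hold on a ring.

#### C. Average over the angle

We may assume that $v^2T/U$ is below a small absolute constant, since otherwise Eq. (4) is trivial. As $T\ge1/v$, the ratio $v/U$ is then small too. By Eq. (S4), a contact requires $|f'/f|\ge U/3$ for $f=f_j$ or $f=f_{j-1}$. This is impossible for $|z|\le\delta/v$.

Cover the rest of the disk $|z|\le T$ by annuli $R/2\le|z|\le R$, with $R=2^{-m}T\ge\delta/v$. We use Jensen's formula and Landau's lemma [11] in the following form. Suppose $f(0)=1$ and $|f|<e^M$ on $|z|\le4R$, with $M>1$. Then $f$ has at most $M/\ln2$ zeros $z_k$ in $|z|\le2R$, and

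$$\Big|\frac{f'(z)}{f(z)}-\sum_k\frac1{z-z_k}\Big|\le\frac{CM}{R}\qquad(|z|\le R).\tag{S6}$$

By Eq. (S5) we can take $M=Cv^2R^2$. The right-hand side of Eq. (S6) is then at most $Cv^2T\le U/6$.

On the part of the ray inside the annulus,

$$\frac1{|z-z_k|}\le\frac{2X_k}{R},\qquad X_k=\frac1{|\sin(\alpha+\pi/2-\arg z_k)|}.$$

Thus $|f'/f|\ge U/3$ there requires $\sum_kX_k\ge y$, where $y=UR/12\ge1$.

Since ${\rm Prob}(X_k>y')\le1/y'$, we have $\langle\min(X_k,y)\rangle\le1+\ln y$. Markov's inequality, which needs no independence, gives

$${\rm Prob}\Big(\sum_kX_k\ge y\Big)\le\frac1y\sum_k\langle\min(X_k,y)\rangle\le\frac{Cv^2R}{U}\ln T .$$

The radii $R$ sum to at most $2T$, and $v^2/U=4e^{l_*-2l_0}$. This proves Theorem 1. ∎

### III. Collision of two domain-wall pairs

#### A. Exact solution

For four walls, Eq. (3) conserves $u_1+u_2+u_3=c_a+c_b$ and $u_1u_3=c_ac_b$. It reduces to

$$\dot u_1=-i(u_1-c_a)(u_1-c_b),\qquad \dot u_3=i(u_3-c_a)(u_3-c_b).\tag{S7}$$

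Put $\Delta=c_a-c_b$, with ${\rm Im}\,\Delta>0$ for approaching pairs. The solution is

$$u_1=\frac{c_a+c_b\zeta}{1+\zeta},\qquad u_3=\frac{c_ac_b}{u_1},\qquad \zeta=\zeta_0e^{-i\Delta t}.\tag{S8}$$

As $t$ runs from $-\infty$ to $\infty$, $(u_1,u_3)$ goes from $(c_a,c_b)$ to $(c_b,c_a)$. The pairs thus pass through each other.

At early times $u_2\simeq\Delta^2\zeta/c_a$. A uniform relative azimuth of the two pairs therefore makes $\chi=\arg\zeta_0$ uniform.

#### B. Number of contacts

Let $c=\max(|c_a|,|c_b|)\ll U$. By the two conservation laws, $|u_2|\ge U$ implies $\max(|u_1|,|u_3|)\ge U-O(c)$. It therefore suffices to follow $u_1$ and $u_3$.

Where $|u_1|\ge U/2$, Eq. (S7) gives $d(1/u_1)/dt=i[1+O(c/U)]$. The same holds for $u_3$ with the opposite sign. To relative accuracy $O(c/U)$, a contact therefore occurs when a pole $t_{\rm p}$ of $u_1$ or $u_3$ has $|{\rm Im}\,t_{\rm p}|\le1/U$.

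The poles of $u_1$ and $u_3$ are, respectively,

$$t_m=\frac{\chi+(2m+1)\pi-i\ln|\zeta_0|}{\Delta}\quad\text{and}\quad t_m+\frac{i\ln(c_a/c_b)}{\Delta},\qquad m\in\mathbb Z .\tag{S9}$$

For uniform $\chi$, the imaginary parts in each family have the constant mean density $|\Delta|^2/(2\pi\,{\rm Im}\,\Delta)$. There are two families and the window has width $2/U$, which gives Eq. (5).

#### C. Merging kernel

Near a pole, the two large variables are $\mp i/(t-t_{\rm p})$, and the third is negligible. The imaginary part of $t_{\rm p}$ is uniform in the window. None of this depends on $c_a$ or $c_b$, so neither does $p_*$.

The merging rate at unit pair density is thus $2p_*|\Delta|^2/(\pi U)$. For uniform twists, $\langle|\Delta|^2\rangle=16(e^{-2l_a}+e^{-2l_b})$, which gives Eq. (6).

Repeated contacts do not change this result. Let $\beta=\arg\Delta$. By Eq. (S9), two contacts in one collision require either $|\sin\beta|=O(c/U)$, or that $\arg(c_a/c_b)$ lie in a window of width $O[c/(U|\sin\beta|)]$. These two angles are independent and uniform, so the relative error in Eq. (6) is $O[(c/U)\ln(U/c)]$.

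Finally, the momentum of a pair is proportional to its twist [4]. Twists therefore add in a merger, up to a shift produced in the contact region. The rate depends on them only through $\theta_a-\theta_b$, so their distribution stays uniform. This is why Eq. (7) closes on the sizes alone.

### IV. Solution of the kinetic equation

#### A. Change of variables

The kernel is bounded, so Eq. (7) has a unique global solution, and $\Phi=\int ln\,dl$ is conserved. Let $p_s(x)$ be the probability density of $x=2l$, with mean $\mu=2L$. Define $s$ by $ds/dt=\kappa\Phi/L$. Equation (7) becomes

$$\partial_sp=(e^{-x}p)*p-e^{-x}p.\tag{S10}$$

Its Laplace transform is

$$\partial_s\hat p(\xi)=-\hat p(\xi+1)\,[1-\hat p(\xi)].\tag{S11}$$

Following Ref. [9], define $\nu=\sum_{k\ge1}p^{*k}/k$, so that $\hat\nu=-\ln(1-\hat p)$. Equation (S11) gives $\partial_s\nu=-e^{-x}p$. Write $p=\nu-r$, where $r=\sum_{k\ge2}p^{*k}/k\ge0$. Integration in $s$ then gives

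$$\nu_s=e^{-se^{-x}}\nu_0+h_s,\qquad h_s=\int_0^se^{-(s-s')e^{-x}}\,e^{-x}\,r_{s'}\,ds'\ge0.\tag{S12}$$

Set $\varepsilon(s)=\int h_s\,dx$, which we bound next. Since $\hat\nu_0(\xi)-\hat\nu_s(\xi)\to\ln(\mu_s/\mu_0)$ as $\xi\to0$, Eq. (S12) yields Eq. (8).

#### B. Bound on the remainder

Let $G(s)=\hat p_s(1)$. By Eq. (S11), $G$ decreases, so $G\le1/2$. The Cauchy-Schwarz inequality gives $\hat p(2)\ge G^2$, and hence $G'\le-G^2/2$. Therefore

$$G(s)\le\frac2{s+s_0},\qquad s_0=\frac2{G_0}.$$

The same inequality gives $\hat p(1/2)\le\sqrt G$, so that

$$\hat r(1/2)\le\frac{G}{2(1-\sqrt G)}\le2G .$$

We insert $e^{-y}\le(2ey)^{-1/2}$, with $y=(s-s')e^{-x}$, into Eq. (S12):

$$\varepsilon(s)\le\int_0^s\frac{\hat r_{s'}(1/2)\,ds'}{\sqrt{2e(s-s')}}\le\frac4{\sqrt{2e}}\int_0^s\frac{ds'}{(s'+s_0)\sqrt{s-s'}}=\frac8{\sqrt{2e}}\,\frac{{\rm arsinh}\sqrt{s/s_0}}{\sqrt{s+s_0}}.\tag{S13}$$

This is at most $4/\sqrt{s_0}\le3\sqrt{G_0}$, and it is $O(s^{-1/2}\ln s)$ for large $s$. Part (i) follows.

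#### C. Long-time growth law

We use the key renewal theorem with an exponential rate [12]. Suppose that a probability density $p_0$ of mean $\mu_0$ and a function $\varphi$ are both bounded in modulus by decaying exponentials. Then, for some $\epsilon>0$,

$$\sum_{k\ge0}(\varphi*p_0^{*k})(x)=\frac1{\mu_0}\int_0^\infty\varphi\,dx+O(e^{-\epsilon x}).$$

Take $\varphi=xp_0$ and use $xp_0^{*k}=k\,(xp_0)*p_0^{*(k-1)}$. We find

$$x\nu_0(x)=1+O(e^{-\epsilon x}).\tag{S14}$$

Hence $V(x):=\int_0^x\nu_0=\ln x+A+O(e^{-\epsilon x})$ for large $x$, with some constant $A$. To fix $A$, compare two expressions for $\hat\nu_0(\xi)$ as $\xi\to0$:

$$\xi\int_0^\infty e^{-\xi x}V\,dx=-\ln\xi-\gamma_{\rm E}+A+o(1),\qquad -\ln(1-\hat p_0)=-\ln(\mu_0\xi)+o(1).$$

They give $A=\gamma_{\rm E}-\ln\mu_0$.

Put $\Lambda=\ln s$. Integrating by parts, the first integral in Eq. (8) equals

$$\int_{-\Lambda}^\infty V(\Lambda+w)\,e^{-w-e^{-w}}\,dw=\ln\Lambda+A+\frac{\gamma_{\rm E}}{\Lambda}+O(\Lambda^{-2}).$$

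Here the weight is the Gumbel density, whose mean is $\gamma_{\rm E}$. The region $|w|>\Lambda/2$ contributes a term exponentially small in $\Lambda$. Together with Eq. (S13), this gives

$$\mu_s=e^{\gamma_{\rm E}}\,[\Lambda+\gamma_{\rm E}+O(1/\Lambda)].\tag{S15}$$

Let $y=e^{-\gamma_{\rm E}}\mu_s$, so that $e^y=e^{\gamma_{\rm E}}s\,[1+O(1/y)]$. Then

$$\frac t{t_1}=\int_0^s\mu_{s'}\,ds'=e^{\gamma_{\rm E}}s\,[\Lambda+O(1)]=ye^y\,[1+O(1/y)].$$

Thus $y=W(t/t_1)+O(1/\ln t)$, which proves part (ii).

#### D. Scaling function

Equations (S12)–(S14) give, for every $\xi>0$,

$$\hat\nu_s(\xi/\Lambda)\to\int_1^\infty e^{-\xi y}\,\frac{dy}y=:{\rm E}_1(\xi).$$

Indeed, the region $x<\Lambda/2$ contributes at most $e^{-\sqrt s}\,V(\Lambda/2)+\varepsilon(s)$, and dominated convergence applies to the first term of Eq. (S12) elsewhere. It follows that $1-\hat p_s(\xi/\Lambda)\to e^{-{\rm E}_1(\xi)}$.

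The Dickman equation transforms into $(\xi\hat\rho)'=e^{-\xi}\hat\rho$, with $\xi\hat\rho\to1$ as $\xi\to\infty$. Its solution is $\xi\hat\rho=e^{-{\rm E}_1(\xi)}$. The continuity theorem for Laplace transforms now gives ${\rm Prob}(x>y\Lambda)\to\rho(y)$. Since $\mu_s/\Lambda\to e^{\gamma_{\rm E}}$, part (iii) follows. ∎
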